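# The sharp integrability threshold for the chain rule, uniqueness and Nelson's problem in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** For compactly supported divergence-free fields $v\in L^2(\mathbb R^2)$, Gusev and Korobkov proved the chain rule for bounded densities. They also showed that uniqueness and renormalization of bounded solutions of the continuity equation are equivalent to the weak Sard property. We show that these statements hold for all $v\in L^p$ and all densities in $L^q$ if and only if $2/p+1/q\le1$. We also determine the borderline on finer scales, which for bounded densities extends both theorems below $L^2$. As a consequence, the weak Sard property characterizes essential skew-adjointness of $v\cdot\nabla$ for $v\in L^p$ exactly when $p\ge4$.

## 1. Introduction

### 1.1. Setting

A *field* is a compactly supported $v\in L^1(\mathbb R^2;\mathbb R^2)$ with $\operatorname{div}v=0$. Then $v=\nabla^\perp f$ for a compactly supported stream function $f\in W^{1,1}$. All functions are taken Borel, and we put $Z=\{v=0\}$ and $V=\{v\neq0\}$.

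A function $\rho(x)$ is *steady* if $\rho v\in L^1$ and $\operatorname{div}(\rho v)=0$. A *solution* with datum $\rho_0\in L^1_{\rm loc}$ is a function $\rho\in L^1(0,T;L^1_{\rm loc})$ with $\rho v\in L^1$ that satisfies, in the sense of distributions,
$$\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad \rho|_{t=0}=\rho_0 .$$
It is *renormalized* if $\beta(\rho)$ is a solution with datum $\beta(\rho_0)$ for every $\beta\in C^1(\mathbb R)$ for which these integrability conditions hold. For $q\in[1,\infty]$ we consider three properties of $v$.

- $(\mathrm{CR}_q)$: if $\rho\in L^q$ is steady, $\beta\in C^1$ and $\beta(\rho)v\in L^1$, then $\beta(\rho)$ is steady.
- $(\mathrm R_q)$: every solution in $L^\infty(0,T;L^q)$ is renormalized.
- $(\mathrm U_q)$: solutions in $L^\infty(0,T;L^q)$ are determined by their data.

For a.e. $t$, the set $\{f=t\}$ is, up to an $\mathcal H^1$-null set, a countable union of rectifiable Jordan curves. These are the *level curves at height $t$* (see §2.1). The *weak Sard property* is the following.

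- (WS): there is a null set $N\subset\mathbb R$ such that the union of the level curves of $f$ at heights $t\notin N$ meets $Z$ in a set of zero area.

For $v\in L^2$ this is equivalent to the definition of Alberti, Bianchini and Crippa [GK, Proposition 6.6].

### 1.2. Previous results

- For bounded fields, Alberti, Bianchini and Crippa [ABC] proved $(\mathrm U_\infty)\Leftrightarrow$ (WS), and Bianchini and Gusev [BG] proved $(\mathrm{CR}_\infty)$.
- For $v\in L^2$, Gusev and Korobkov [GK, Theorems 1.4 and 1.5] proved $(\mathrm{CR}_\infty)$ and (WS) $\Leftrightarrow(\mathrm R_\infty)\Leftrightarrow(\mathrm U_\infty)$. They showed that a variant of Nelson's example violates $(\mathrm{CR}_\infty)$. That field lies in $L^{2,\infty}$ and has a discontinuous stream function. They also treated $q=1$ for bounded fields [GK, Theorem A.4].
- Tione [Ti, Theorem 2.1] proved the chain rule for $v\in L^p$ and $\rho\in L^q$ with $2/p+1/q\le1$, for $\beta$ of at most linear growth.
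- For $v\in L^2$, consider Nelson's operator $\mathsf A=v\cdot\nabla$ on $L^2$, with domain $C_c^\infty$. Extending work of Panov, Gusev, Korobkov, Panov and Zamana [GKPZ] proved that essential skew-adjointness of $\mathsf A$ is equivalent to renormalization in $L^2$, and to forward and backward uniqueness in $L^2$.

To my knowledge, for $p\ge2$ no counterexample was known either to the chain rule or to uniqueness under (WS), for any $q$.

### 1.3. New results

Call a field **$q$-good** if it satisfies $(\mathrm{CR}_q)$ and the equivalences (WS) $\Leftrightarrow(\mathrm R_q)\Leftrightarrow(\mathrm U_q)$.

Call a field **$q$-bad** if it satisfies (WS) and its stream function is Hölder continuous of every order less than $1$, but $(\mathrm{CR}_q)$, $(\mathrm R_q)$ and $(\mathrm U_q)$ all fail, the last even among nonnegative solutions.

**Theorem 1.** *Let $p,q\in[1,\infty]$. If $2/p+1/q\le1$, every field in $L^p$ is $q$-good. If $2/p+1/q>1$, there is a $q$-bad field in $L^p$.*

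The next theorem locates the borderline more precisely. We write $v^*$ for the decreasing rearrangement of $|v|$.

**Theorem 2.**

*(a) Every field satisfying*
$$\liminf_{\lambda\to\infty}\ \lambda\int_{\{|v|>\lambda\}}|v|\,dx=0\tag{H}$$
*is $\infty$-good. This includes all fields with $|v|^2/\log(e+|v|)\in L^1$. There is an $\infty$-bad field in $L^{2,\infty}$, so boundedness of the quantity in (H) is not enough.*

*(b) Let $1<q<\infty$, $2/p+1/q=1$ and $\theta\ge0$. Consider the fields with*
$$v^*(m)=O\big(m^{-1/p}\log^\theta(1/m)\big)\qquad(m\to0).$$
*If $\theta\le1/(2q)$, all of them are $q$-good. If $\theta>1/(2q)$, one of them is $q$-bad.*

*(c) For every nondecreasing $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$, there is a $1$-bad field with $\Phi(|v|)\in L^1$.*

**Theorem 3 (Nelson's problem).** *Let $v$ be a field in $L^4$, or more generally one with $v^*(m)^4=O(m^{-1}\log(1/m))$. Then $\mathsf A$ is essentially skew-adjoint if and only if (WS) holds. On the other hand, there is a field in $\bigcap_{p<4}L^p$ that satisfies (WS), and hence $(\mathrm U_\infty)$, for which $\mathsf A$ is not essentially skew-adjoint.*

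One derivative removes the threshold altogether.

**Theorem 4.** *If the field $v$ is in $BV$, then the chain rule holds for every steady $\rho$, and every solution is renormalized and determined by its datum.*

For time-dependent planar Sobolev fields, such uniqueness is false [MS].

The positive chain rule statement in Theorem 1 is essentially Tione's, and the cases $q=\infty$ and $p=\infty$ of the positive part are in [GK]. The new contributions are:

- the counterexamples, which cover the whole complementary range;
- the uniqueness and renormalization criterion for finite $p$ and $q$;
- the positive results beyond the critical Lebesgue spaces in Theorem 2;
- Theorems 3 and 4 for unbounded fields.

**Methods.** The reduction to level curves comes from [ABC], and the use of monotone components comes from [GK]. We combine these with Lipschitz truncation in the manner of Acerbi and Fusco [AF]. The space $L^2/\log L$ plays a similar role for Jacobians [IS]. The counterexample is a staircase construction in the spirit of Faraco [Fa] and of the homeomorphisms with zero Jacobian in [He, FMO]. Its building block is Cellina's pyramid [Ce].

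## 2. Level curves

### 2.1. Two quoted facts

Sobolev functions are precisely represented. "Almost every level curve" means every level curve at almost every height.

**(F1)** ([ACMM]; see [GK, §2].) *Let $g\in W^{1,1}(\mathbb R^2)$ have compact support. For a.e. $t$, both $\{g=t\}$ and the essential boundary of $\{g>t\}$ agree, up to $\mathcal H^1$-null sets, with a countable union of rectifiable Jordan curves having $\mathcal H^1$-null overlaps. On each curve $\nabla g\ne0$ holds $\mathcal H^1$-a.e., and $\nabla^\perp g/|\nabla g|$ is the unit tangent of one of the two orientations. For Borel $\phi\ge0$,*
$$\int\phi\,|\nabla g|\,dx=\int_{\mathbb R}\ \sum_{\Gamma\text{ at height }t}\ \int_\Gamma\phi\,d\mathcal H^1\,dt .$$

We use three consequences of this coarea formula.

1. We have $\nabla g=0$ a.e. on the preimage of a null set.
2. If $\nabla g=0$ a.e. on a Borel set $Y$, in particular if $Y$ is null, then $\mathcal H^1(\Gamma\cap Y)=0$ for almost every level curve $\Gamma$.
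3. Let $u$ be Lipschitz, and let $\omega_u(t)$ be its total variation along the level curves of $g$ at height $t$. By (2), $u$ is differentiable $\mathcal H^1$-a.e. on almost every level curve. Hence $\int\omega_u\,dt=\int|\nabla^\perp g\cdot\nabla u|\,dx$.

We refer to these as (C1)–(C3).

**(F2)** (Monotone decomposition [BT, GK2]; see [GK, Theorem 2.16 and §2.5].) *For every nonzero field there are a countable Borel partition $V=\bigsqcup_iV_i$ and compactly supported functions $g_i\in W^{1,1}$, with $0\le g_i\le 1$, such that*
$$\nabla^\perp g_i=\pm1_{V_i}v\quad\text{a.e.},$$
*the sign depending only on $i$. For a.e. $s\in(0,\|g_i\|_\infty)$, the set $\{g_i>s\}$ is, up to a null set, the interior of a rectifiable Jordan curve $\Gamma_{i,s}$.*

The $g_i$ are the absolute values of the monotone components of $f$, and $\Gamma_{i,s}$ is the only level curve of $g_i$ at height $s$. Let $\mathcal F$ consist of $f$ and all the $g_i$. For $g\in\mathcal F$ and Lipschitz $u$, (C3) gives
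$$\int\omega_u(t)\,dt\le\int|v\cdot\nabla u|\,dx.\tag{2.1}$$

### 2.2. Truncation

Let $Mv$ be the maximal function of $|v|$. Put $U_\lambda=\{Mv>\lambda\}$ and $G=\{Mv<\infty\}$, so that $G$ has full measure.

Let $h\in\mathcal F$. Since $|\nabla h|\le|v|$, the Poincaré inequality shows in the standard way that every point of $G$ is a Lebesgue point of $h$, and that
$$|h(x)-h(x')|\le C|x-x'|\,\big(Mv(x)+Mv(x')\big)\qquad(x,x'\in G).$$
So there is a $C\lambda$-Lipschitz function $h^\lambda$ equal to $h$ at every point outside $U_\lambda$. Since $v\cdot\nabla h=0$,
$$|v\cdot\nabla h^\lambda|\le C\lambda|v|1_{U_\lambda}\quad\text{a.e.}\tag{2.2}$$

Call a function $R(x)$ **tame** if $Rv\in L^1$ and
$$\liminf_{\lambda\to\infty}\lambda\int_{U_\lambda}|Rv|\,dx=0 .$$
Call a solution $\rho$ tame if $\int_0^T|\rho|\,dt$ is tame.

The weak-type estimate $\lambda|U_\lambda|\le C\int_{\{|v|>\lambda/2\}}|v|$ gives
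$$\int_{U_\lambda}|v|\le \frac\lambda2|U_\lambda|+\int_{\{|v|>\lambda/2\}}|v|\le C\int_{\{|v|>\lambda/2\}}|v|.$$
Thus (H) implies that bounded functions are tame. **We assume (H) for the rest of §2 and throughout §3.**

**Lemma 5.** *Let $g,h\in\mathcal F$. Then $h$ is constant on $\Gamma\cap G$ for almost every level curve $\Gamma$ of $g$.*

*Proof.* Choose $\lambda_n\to\infty$ with $\lambda_n\int_{U_{\lambda_n}}|v|\to0$, and put $u_n=h^{\lambda_n}$. By (2.1), (2.2) and Fatou's lemma, $\liminf_n\omega_{u_n}(t)=0$ for a.e. $t$. If $x,x'\in G$ lie on one level curve at such a height, then for all large $n$
$$|h(x)-h(x')|=|u_n(x)-u_n(x')|\le\omega_{u_n}(t).\qquad\square$$

### 2.3. Orbits

**Lemma 6.** *There are Borel sets $S_i$ of full measure in $(0,\|g_i\|_\infty)$ such that the following hold for $s\in S_i$ and $\Gamma=\Gamma_{i,s}$.*

*(a) $\mathcal H^1$-almost every point of $\Gamma$ lies in $V_i\cap G$, the vector $\tau=v/|v|$ orients $\Gamma$, and $L=L_i(s):=\int_\Gamma|v|^{-1}d\mathcal H^1$ lies in $(0,\infty)$.*

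*(b) Every $h\in\mathcal F$ is constant on $\Gamma\cap G$.*

*(c) $\Gamma\cap G=\{x\in G:g_i(x)=s\}$.*

*The sets $E_i=G\cap g_i^{-1}(S_i)$ are pairwise disjoint, and $V_i\subset E_i\subset V_i\cup Z$ up to null sets.*

*Proof.* For a.e. $s$, (a) follows from (F1), (C2) and $\int L_i(s)\,ds=|V_i|<\infty$. Part (b) follows from Lemma 5. Since $g_i=s$ holds $\mathcal H^1$-a.e. on $\Gamma$, (b) gives the inclusion "$\subset$" in (c).

Suppose that $x\in G\setminus\Gamma$ and $g_i(x)=s$. Take an open disc $D\ni x$ with rational centre and radius that misses $\Gamma$. Either $g_i>s$ a.e. in $D$, or $g_i\le s$ a.e. in $D$. As $x$ is a Lebesgue point, $s$ is the essential infimum or supremum of $g_i$ on $D$. Excluding these countably many values of $s$ gives (c).

Suppose that $x\in E_i\cap E_j$, and put $s=g_i(x)$ and $s'=g_j(x)$. By (b) and (c), $g_i=s$ on $\Gamma_{j,s'}\cap G$, so this set lies in $\Gamma_{i,s}$. By (a), this forces $i=j$.

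Finally, (C1) gives $V_i\subset E_i$ up to a null set. Disjointness then gives the other inclusion. $\square$

Parametrize $\Gamma_{i,s}$ by the measure $|v|^{-1}\mathcal H^1$. This parameter is an absolutely continuous function of arclength with a.e. positive derivative, so its inverse is absolutely continuous. We obtain an absolutely continuous bijection
$$\gamma=\gamma_{i,s}:\mathbb R/L\mathbb Z\to\Gamma_{i,s},\qquad \gamma'=v\circ\gamma\ \text{ a.e.},$$
which we call an *orbit*. The coarea formula becomes
$$\int_{V_i}\phi\,dx=\int_{S_i}\int_0^{L_i(s)}\phi(\gamma_{i,s}(y))\,dy\,ds.\tag{2.3}$$

**Lemma 7.** *(WS) holds if and only if, after removing suitable null sets from the $S_i$, we have $|E_i\cap Z|=0$ for all $i$.*

*Proof.* Suppose that $|E_i\cap Z|=0$ for all $i$. The set $Y=G\setminus\bigcup_iE_i$ equals $Z$ up to a null set. By (C2) and Lemma 5, almost every level curve $\Gamma$ of $f$ contains a point of $G\setminus Y$, and every $g_i$ is constant on $\Gamma\cap G$. Whether a point $x\in G$ belongs to $Y$ depends only on the values $g_i(x)$. Hence $\Gamma\cap Y=\emptyset$. These curves therefore meet $Z$ only within the null set $Z\setminus Y$, which is (WS).

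Conversely, let $N$ be as in (WS). Enlarge it to a Borel null set such that, for $t\notin N$, the description in (F1) holds for $f$ and each level curve $\Gamma'$ at height $t$ has two properties: $\Gamma'\cap G$ is dense in $\Gamma'$, and every $g_i$ is constant on $\Gamma'\cap G$.

Since $v=0$ a.e. on $f^{-1}(N)$, (C2) shows that for a.e. $s\in S_i$ the value $t$ of $f$ on $\Gamma_{i,s}\cap G$ is not in $N$. Remove the other values of $s$.

The set $\Gamma_{i,s}\cap G\subset\{f=t\}$ has positive length, so it meets a level curve $\Gamma'$ of $f$ at height $t$. Then $g_i=s$ on $\Gamma'\cap G$. By Lemma 6(c) and density, $\Gamma'\subset\Gamma_{i,s}$. Both are Jordan curves, so they coincide. Thus $E_i$ is covered by level curves of $f$ at heights outside $N$, and $|E_i\cap Z|=0$. $\square$

When (WS) holds, we always choose the $S_i$ as in Lemma 7.

## 3. Positive results

### 3.1. Reduction to orbits

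**Lemma 8.** *If $v\in BV$, then $v$ is $\mathcal H^1$-essentially bounded on $\Gamma_{i,s}$ for a.e. $s$.*

*Proof.* Let $\eta_\varepsilon$ be a standard mollifier, supported in $B_\varepsilon$, with $\eta_\varepsilon\ge c\varepsilon^{-2}$ on $B_{\varepsilon/2}$. Put $u_\varepsilon=|v|*\eta_\varepsilon$ and $w_\varepsilon=\log(1+u_\varepsilon)$.

On a disc $D$ of radius $\varepsilon/4$ we have $u_\varepsilon\ge c\varepsilon^{-2}\int_D|v|$, so $\int_D|v|/(1+u_\varepsilon)\le C\varepsilon^2$. By covering, such a bound also holds on discs of radius $\varepsilon$. Since $|\nabla u_\varepsilon|\le\eta_\varepsilon*|Dv|$,
$$\int|v||\nabla w_\varepsilon|\,dx\le\frac C{\varepsilon^{2}}\int\!\!\int_{B_\varepsilon(x')}\frac{|v|}{1+u_\varepsilon}\,dx\,d|Dv|(x')\le C|Dv|(\mathbb R^2).$$
Take a sequence $\varepsilon\to0$. By (2.1) and Fatou's lemma, $\liminf\operatorname{osc}_{\Gamma_{i,s}}w_\varepsilon<\infty$ for a.e. $s$. By (C2), for a.e. $s$ we also have $w_\varepsilon\to\log(1+|v|)$ at $\mathcal H^1$-a.e. point of $\Gamma_{i,s}$. The claim follows. $\square$

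**Proposition 9.** *Let $Rv\in L^1$ and $\operatorname{div}(Rv)=Q\in L^1_{\rm loc}$. Assume that $R$ is tame or $v\in BV$. Assume also that $Q=0$ or (WS) holds. Then, on almost every orbit, $R\circ\gamma$ agrees a.e. with a periodic absolutely continuous function whose derivative is $Q\circ\gamma$.*

*Proof.* By mollification, the equation can be tested with compactly supported Lipschitz functions. Fix $i$ and $\varphi\in C_c^\infty$. Let
$$\sigma=(Rv\cdot\nabla\varphi+Q\varphi)\,dx,\qquad\nu=(g_i)_\#\sigma .$$
By the second assumption, $\sigma$ vanishes on $E_i\cap Z$. By Lemma 6 and (2.3), the restriction of $\nu$ to $S_i$ therefore has density
$$\Theta(s)=\int_{\Gamma_{i,s}}\Big(R\,\tau\cdot\nabla\varphi+\frac{Q\varphi}{|v|}\Big)\,d\mathcal H^1 .$$
We claim that $\Theta=0$ a.e.

*Case 1: $R$ is tame.* Test the equation with $\chi(g_i^\lambda)\varphi$, where $\chi\in C_c^1(\mathbb R)$. By (2.2),
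$$\Big|\int\chi(g_i^\lambda)\,d\sigma\Big|\le C_{\chi,\varphi}\,\lambda\int_{U_\lambda}|Rv|\,dx .$$
Letting $\lambda\to\infty$ along a suitable sequence gives $\int\chi\,d\nu=0$. Hence $\nu=0$.

*Case 2: $v\in BV$.* Let $S^n$ be the measurable set of those $s\in S_i$ for which $|v|\le n$ holds $\mathcal H^1$-a.e. on $\Gamma_{i,s}$. Put $\psi(s)=|S^n\cap(-\infty,s)|$ and $h=\psi\circ g_i$. Then $\nabla h=1_{S^n}(g_i)\nabla g_i$, and $|\nabla h|\le n$ a.e. by (2.3). So $h$ agrees a.e. with a Lipschitz function, and $v\cdot\nabla h=0$.

Testing with $\chi(h)\varphi$ gives $\psi_\#\nu=0$. If $B\subset S^n$ is a compact set of density points of $S^n$, then $\psi^{-1}(\psi(B))=B$, so $\nu(B)=0$. Thus $\Theta=0$ a.e. on $S^n$. By Lemma 8, these sets cover almost all of $S_i$. This proves the claim.

Let $\varphi$ range over a countable $C^1$-dense set. We find that for a.e. $s$ the functions $R$ and $Q/|v|$ are integrable on $\Gamma=\Gamma_{i,s}$, and
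$$\operatorname{div}(R\,\tau\,\mathcal H^1|_\Gamma)=Q|v|^{-1}\mathcal H^1|_\Gamma.\tag{3.1}$$
In particular $\int_0^LQ\circ\gamma=0$. Define $R_0$ on $\Gamma$ so that $R_0\circ\gamma$ is a periodic primitive of $Q\circ\gamma$. Then $R_0$ also satisfies (3.1).

The measure $(R-R_0)\tau\,\mathcal H^1|_\Gamma$ is thus divergence-free, so it equals $\nabla^\perp u$ for some $u\in BV_{\rm loc}$. The function $u$ is constant on each of the two components of $\mathbb R^2\setminus\Gamma$. Hence $\nabla^\perp u$ is a constant multiple of $\tau\,\mathcal H^1|_\Gamma$, and $R-R_0$ is a.e. constant on $\Gamma$. $\square$

**Theorem 10.** *Assume (H).*

*(a) If $\rho$ is steady and tame, then $\beta(\rho)$ is steady whenever $\beta(\rho)v\in L^1$.*

*(b) If (WS) holds, then tame solutions are renormalized, and two tame solutions with the same datum coincide.*

*If $v\in BV$, tameness can be omitted in both statements.*

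*Proof.* (a) By Proposition 9, $\rho$ is a.e. constant on almost every orbit. On an orbit, $(v\cdot\nabla\varphi)\circ\gamma=(\varphi\circ\gamma)'$ has integral zero. So (2.3) gives $\int\beta(\rho)v\cdot\nabla\varphi=0$.

(b) For $\psi\in C_c^\infty([0,T))$ put
$$R=\int_0^T\rho\,\psi\,dt,\qquad Q=\psi(0)\rho_0+\int_0^T\rho\,\psi'\,dt .$$
Then $\operatorname{div}(Rv)=Q$, and $R$ is tame if $\rho$ is. Apply Proposition 9 for a countable $C^1$-dense set of functions $\psi$. On almost every orbit, the function $u(t,y)=\rho(t,\gamma(y))$ is integrable by (2.3), and it solves $\partial_tu+\partial_yu=0$ on the circle with datum $\rho_0\circ\gamma$. Therefore
$$\rho(t,\gamma(y))=\rho_0(\gamma(y-t))\quad\text{for a.e. }(t,y).\tag{3.2}$$

Conversely, suppose that a pair $w,w_0$ satisfies (3.2) on almost every orbit and has the integrability required of a solution. For $\varphi\in C_c^\infty([0,T)\times\mathbb R^2)$, the integral of $w(\partial_t\varphi+v\cdot\nabla\varphi)$ over time and one orbit equals
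$$\int_0^Lw_0(\gamma(y))\int_0^T\frac d{dt}\varphi(t,\gamma(y+t))\,dt\,dy=-\int_0^Lw_0(\gamma(y))\,\varphi(0,\gamma(y))\,dy .$$
By (2.3), $1_Vw$ is a solution with datum $1_Vw_0$.

Taking $w=\rho$ shows that $1_Z\rho$ is a solution. Its flux vanishes, so $\rho=\rho_0$ a.e. on $(0,T)\times Z$. Together with (3.2), this gives uniqueness. Taking $w=\beta(\rho)$ then gives renormalization. $\square$

### 3.2. Necessity of the weak Sard property

For $v\in L^2$, non-uniqueness in the absence of (WS) is proved in [ABC, GK] by measurable selection. The following duality argument works under (H).

**Proposition 11.** *Assume (H), and suppose that (WS) fails. Then there is a solution on $(0,\infty)$ with zero datum, supported in a fixed disc, with $|\rho|\le C(1+t)$, that is nonzero at almost every time. It is not renormalized.*

*Proof.* *Step 1: there are $R,Q\in L^\infty$ with $\operatorname{div}(Rv)=Q$, where $Q$ has compact support and $1_ZQ\neq0$.*

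By Lemma 7, for some $i$ the finite measure $\mu=(g_i)_\#(1_{E_i\cap Z}\,dx)$ is not singular. Let $b$ be the density of its absolutely continuous part. Choose $n$ and a Borel set $B\subset S_i$ of positive measure on which $\mu=b\,ds$, $0<b\le n$ and $b\le nL_i$. Put
$$Q=1_{E_i}1_B(g_i)\Big(1_Z-\frac{b(g_i)}{L_i(g_i)}1_{V_i}\Big).$$
By (2.3), $(g_i)_\#(Q\,dx)=0$ and $(g_i)_\#(|Q|\,dx)=2b1_B\,ds$.

For $\varphi\in C_c^\infty$, let $c(s)$ be the mean of $\varphi$ on $\Gamma_{i,s}$. By Lemma 6(c), $|\varphi-c(g_i)|\le\omega_\varphi(g_i)$ on $E_i$. Hence, by (2.1),
$$\Big|\int Q\varphi\Big|=\Big|\int Q\,(\varphi-c(g_i))\Big|\le2n\int\omega_\varphi\,ds\le2n\,\|v\cdot\nabla\varphi\|_{L^1}.$$
The Hahn–Banach theorem gives $R\in L^\infty$ with $\int Rv\cdot\nabla\varphi=-\int Q\varphi$ for all $\varphi$.

*Step 2.* Let $v_\varepsilon,R_\varepsilon,Q_\varepsilon$ be mollifications, and put $a_\varepsilon=\varepsilon+1_V*\eta_\varepsilon$. Solve the smooth problem
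$$\partial_tw_\varepsilon+a_\varepsilon^{-1}v_\varepsilon\cdot\nabla w_\varepsilon=Q_\varepsilon,\qquad w_\varepsilon(0)=R_\varepsilon .$$
Then $|w_\varepsilon|\le\|R\|_\infty+t\|Q\|_\infty$ and $\partial_t(a_\varepsilon w_\varepsilon)+\operatorname{div}(w_\varepsilon v_\varepsilon)=a_\varepsilon Q_\varepsilon$. A weak-$*$ limit $w$ satisfies
$$\partial_t(1_Vw)+\operatorname{div}(wv)=1_VQ,\qquad(1_Vw)|_{t=0}=1_VR .$$
Put $\rho=1_V(w-R)+t\,1_ZQ$. It has zero datum, and
$$\partial_t\rho+\operatorname{div}(\rho v)=1_VQ-Q+1_ZQ=0 .$$
It is nonzero because $1_ZQ\ne0$. If $\rho^2$ were a solution with zero datum, then $\int\rho^2\,dx$ would vanish. So $\rho$ is not renormalized. $\square$

Proposition 11, Theorem 10 and Minkowski's integral inequality give the following criterion.

**Corollary 12.** *If (H) holds and every function in $L^q$ is tame, then $v$ is $q$-good.*

## 4. Counterexamples

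We construct a map $F=(f,g)$ with $\nabla g=\rho\nabla f$ a.e. whose distributional Jacobian is not zero. Then $\rho$ is steady for $v=\nabla^\perp f$, but $f\rho$ is not.

Fix nondecreasing sequences $(a_k)_{k\ge0}$ and $(r_k)_{k\ge0}$, and put $K=\{k:a_{k+1}>a_k\}$. Assume
$$a_0=r_0=1,\qquad a_k^2r_k=2^k,\qquad a_k\to\infty,\qquad\sum_{k\in K}\frac1{a_k}<\infty.\tag{4.1}$$
Let $\Delta=\{|x_1|+|x_2|<1\}$.

**Theorem 13.** *There are a field $v=\nabla^\perp f$, a steady function $\rho\ge0$, and open sets $\Delta\supset\Omega_0\supset\Omega_1\supset\cdots$ with $|\Omega_k|=2^{-k}$, having the following properties. The constant $C$ is absolute.*

*(a) The function $f$ is Hölder continuous of every order less than $1$ and vanishes outside $\Delta$. Moreover $v\neq0$ a.e. in $\Delta$.*

*(b) Almost everywhere outside $\Omega_0$ we have $|v|\le C$ and $\rho=0$. Almost everywhere on $\Omega_k\setminus\Omega_{k+1}$ we have $|v|\le Ca_k$ and $\rho\in\{0,r_k\}$, with $\rho=0$ there if $k\notin K$.*

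*(c) The function $f\rho$ is not steady.*

### 4.1. One move

**Lemma 14.** *Let $W$ be an open triangle, $\xi\in\mathbb R^2\setminus\{0\}$, $\alpha>1$ and $\delta>0$. There is a Lipschitz function $\phi$, vanishing outside $W$, with $0\le\phi\le\delta$ and the following property. Almost all of $W$ is covered by countably many disjoint open triangles, on each of which $\phi$ is affine and*
$$\xi+\nabla\phi\in\{0,\ \alpha\xi+\delta\xi^\perp,\ \alpha\xi-\delta\xi^\perp\}.$$
*The triangles with $\xi+\nabla\phi\ne0$ have total area $|W|/\alpha$.*

*Proof.* Put $\zeta_0=-\xi$ and $\zeta_\pm=(\alpha-1)\xi\pm\delta\xi^\perp$. The origin is interior to the triangle with these vertices, and its barycentric coordinates are $1-\frac1\alpha,\frac1{2\alpha},\frac1{2\alpha}$. So $\phi_0(x)=(1+\min_j\zeta_j\cdot x)_+$ is a pyramid over a bounded triangle. Since $\int\nabla\phi_0=0$, its three faces lie over exactly these fractions of the base.

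By Vitali's theorem, almost all of $W$ can be filled with disjoint, sufficiently small, translated and dilated copies of the base. Put the correspondingly rescaled pyramid on each copy. $\square$

Let $F_0=(f_0,g_0)$, where
$$f_0=(1-|x_1|-|x_2|)_+,\qquad g_0=(1-2\max(|x_1|,|x_2|))_+ .$$
In this section $f_k,g_k$ denote the components of maps $F_k$, not the functions in (F2).

The axes and diagonals cut $(-\frac12,\frac12)^2$ into eight open triangles. Let $\Omega_0$ be their union. On each of them $F_0$ is affine with invertible gradient. Fix a bounded open set $\mathcal U$ of invertible matrices containing these eight gradients.

Let $D$ be an invertible matrix. We say that $(F,\Omega)$ has *type $D$* if $F:\mathbb R^2\to\mathbb R^2$ is Lipschitz and $\Omega\subset\Omega_0$ is a countable disjoint union of open triangles, on each of which $F$ is affine with $\nabla F\in D\,\mathcal U$. Thus $(F_0,\Omega_0)$ has type $I$.

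**Lemma 15 (the move $(P,\alpha)$).** *Let $(F,\Omega)$ have type $D$, let $P$ be a rank-one projection of $\mathbb R^2$, not necessarily orthogonal, and let $\alpha\ge1$. There is a pair $(F',\Omega')$ of type $(I+(\alpha-1)P)D$ such that:*

- *$\Omega'\subset\Omega$ and $|\Omega'|=|\Omega|/\alpha$;*
- *$F'=F$ outside $\Omega$, and $\|F'-F\|_\infty$ is as small as we wish;*
- *$\nabla F'=(I-P)\nabla F\neq0$ a.e. in $\Omega\setminus\Omega'$.*

*Proof.* If $\alpha=1$, change nothing. Otherwise write $P=e\otimes\ell$ with $\ell\cdot e=1$. On a triangle where $\nabla F=X$, apply Lemma 14 with $\xi=X^T\ell\neq0$, and set $F'=F+e\phi$. The new gradient takes the values
$$(I-P)X\qquad\text{and}\qquad(I+(\alpha-1)P)X\pm\delta\,e\otimes\xi^\perp .$$
The first is nonzero because $X$ is invertible. Since $\mathcal U$ is open, the other two lie in $(I+(\alpha-1)P)D\,\mathcal U$ if $\delta\le1$ is small enough, depending on the triangle. Let $\Omega'$ be the union of the new triangles carrying these last two values. The pyramids have disjoint bases and uniformly bounded slopes, so $F'$ is Lipschitz. $\square$

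### 4.2. Proof of Theorem 13

*The iteration.* Put
$$D_k=\operatorname{diag}(a_k,\,a_kr_k),\qquad\alpha_k=a_{k+1}/a_k,\qquad\kappa_k=r_{k+1}/r_k .$$
Then $\alpha_k,\kappa_k\ge1$ and $\alpha_k^2\kappa_k=2$.

Suppose that $(F_k,\Omega_k)$ has type $D_k$ and $|\Omega_k|=2^{-k}$. Consider the projections
$$P_1z=(z_1-z_2/r_k,\ 0),\qquad P_2z=(I-P_1)z=(z_2/r_k,\ z_2),\qquad P_3z=(0,z_2).$$
Apply the moves $(P_1,\alpha_k)$, $(P_2,\alpha_k)$ and $(P_3,\kappa_k)$ in this order, and call the result $(F_{k+1},\Omega_{k+1})$. Since
$$(I+(\alpha_k-1)P_2)(I+(\alpha_k-1)P_1)=\alpha_kI,$$
the new pair has type $\alpha_k\operatorname{diag}(1,\kappa_k)D_k=D_{k+1}$. Also $|\Omega_{k+1}|=2^{-k-1}$. We arrange that
$$\|F_{k+1}-F_k\|_\infty\le\varepsilon\,2^{-k^2},\tag{4.2}$$
where $\varepsilon>0$ will be chosen at the end.

On the set discarded by the first move, the columns of the gradient lie in the range of $P_2$. This means that $\nabla g_{k+1}=r_k\nabla f_{k+1}$, and we set $\rho=r_k$ there. This set is empty if $k\notin K$.

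On the sets discarded by the other two moves, $\nabla g_{k+1}=0$, and we set $\rho=0$. In all three cases $\nabla F_{k+1}\ne0$, and therefore $\nabla f_{k+1}\neq0$. Outside $\Omega_0$ we have $\nabla g_0=0$ a.e., and we set $\rho=0$. Discarded sets are never modified again.

The matrices $D_k^{-1}P_jD_k$ do not depend on $k$, and $\alpha_k,\kappa_k\le2$. So all gradients occurring on $\Omega_k$ during this stage have the form $D_kX$ with $|X|\le C$. That is,
$$|\nabla f_k|+|\nabla f_{k+1}|\le Ca_k,\qquad|\nabla g_k|+|\nabla g_{k+1}|\le Ca_kr_k\qquad\text{a.e. on }\Omega_k.\tag{4.3}$$

*Convergence.* By (4.3), $F_{k+1}-F_k$ is $C2^k$-Lipschitz. Together with (4.2), this shows that $F_k$ converges to a map $F=(f,g)$ in every Hölder norm of order less than $1$.

We have $a_j\le2^{j/2}$ and $a_jr_j2^{-j}=1/a_j$. So for $l\ge k$,
$$\int_{\Omega_k}|\nabla f_l|\le C\sum_{j\ge k}2^{-j/2},\qquad\int_{\Omega_k}|\nabla g_l|\le\frac C{a_l}+C\sum_{j\in K,\ j\ge k}\frac1{a_j}.$$
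By (4.1), both bounds tend to zero as $k\to\infty$, uniformly in $l\ge k$. Since $F_l=F_k$ outside $\Omega_k$, the sequence converges in $W^{1,1}$. Taking $k=0$ shows that $\|\nabla g\|_{L^1}$ is bounded independently of $\varepsilon$.

The set $\bigcap_k\Omega_k$ is null, so $\nabla g=\rho\nabla f$ a.e. With $v=\nabla^\perp f$, the flux $\rho v=\nabla^\perp g$ is integrable and divergence-free. Thus $\rho$ is steady, and (a) and (b) hold.

*The Jacobian.* Fix a nonzero $\varphi\in C_c^\infty$ with $\varphi\ge0$, supported in one triangle of $\Omega_0$. For $u,w\in W^{1,1}\cap L^\infty$ put
$$J(u,w)=\int u\,\nabla^\perp w\cdot\nabla\varphi\,dx .$$
This form is antisymmetric, because $\nabla^\perp(uw)$ is divergence-free. Integration by parts gives $J(f_0,g_0)=-\int\varphi\,\nabla f_0\cdot\nabla^\perp g_0\ne0$. Moreover,
$$|J(f,g)-J(f_0,g_0)|=|J(f-f_0,g)-J(g-g_0,f_0)|\le C_\varphi\,\varepsilon\,\big(\|\nabla g\|_{L^1}+\|\nabla f_0\|_{L^1}\big).$$
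For small $\varepsilon$ we get $\int f\rho\,v\cdot\nabla\varphi=J(f,g)\ne0$. This is (c). $\square$

### 4.3. Failure of the three properties

**Proposition 16.** *If $\rho\in L^q$ in Theorem 13, then $v$ is $q$-bad. More precisely, there is a nonnegative solution $\tilde\rho\in L^\infty(0,\infty;L^q)$ with datum $\rho$ that differs from the steady solution on every interval $(0,T)$.*

*Proof.* *Weak Sard property.* By continuity of $f$, the level curves at nonzero heights lie in $\Delta$. Since $|\Delta\cap Z|=0$, (WS) holds.

*Chain rule and renormalization.* The function $f$ is steady, because $fv=\nabla^\perp(f^2/2)$. Suppose that $(\mathrm{CR}_q)$ holds. Choose bounded $\beta_n\in C^1$ with $|\beta_n(t)|\le|t|$ and $\beta_n(t)\to t$. Then $\beta_n(\rho)\pm f$ are steady, bounded and compactly supported. A second application of $(\mathrm{CR}_q)$ shows that
$$4f\beta_n(\rho)=(\beta_n(\rho)+f)^2-(\beta_n(\rho)-f)^2$$
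is steady. By dominated convergence $f\rho$ is steady, contradicting Theorem 13(c). So $(\mathrm{CR}_q)$ fails. Steady functions in $L^q$ are time-independent solutions, so $(\mathrm R_q)$ fails too.

*Uniqueness.* By Theorem 13(b), $\rho^*\le\sum_{k\in K}r_k1_{(0,2^{-k})}$. Since $a_{j+1}\le\sqrt2\,a_j$, we also have
$$\int_0^{2^{-k}}v^*\le C\sum_{j\ge k}a_j2^{-j}\le Ca_k2^{-k}.$$
Therefore
$$\int_0^\infty\rho^*v^*\,dm\le C\sum_{k\in K}\frac1{a_k}<\infty.\tag{4.4}$$

Let $f^\delta=f*\eta_\delta$ and $v^\delta=\nabla^\perp f^\delta$. Let $\rho^\delta(t)$ be the transport of $\rho$ by the flow of $v^\delta$. This flow preserves area and the function $f^\delta$. So both $\rho^\delta$ and $f^\delta\rho^\delta$ solve the continuity equation with velocity $v^\delta$.

The functions $\rho^\delta(t)$ are equimeasurable with $\rho$ and supported in a fixed disc. By the Dunford–Pettis theorem, along a sequence $\delta\to0$ they converge weakly in $L^1((0,T)\times\mathbb R^2)$, for every $T$, to some $\tilde\rho\ge0$. The bounds
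$$\|u\|_{L^q}\le\|\rho\|_{L^q},\qquad\int u\,|w|\,dx\le\int_0^\infty\rho^*w^*\,dm\quad\text{for all measurable }w$$
hold for $u=\rho^\delta(t)$, the second by the Hardy–Littlewood inequality. By Mazur's lemma and Fatou's lemma, they also hold for $u=\tilde\rho(t)$ for a.e. $t$.

Split $v=v1_{\{|v|\le n\}}+w_n$. The mollifications of the first term converge boundedly a.e., so their products with $\rho^\delta$ pass to the limit. The mollification of $w_n$ is an average of translates. Hence $\int\rho^\delta(t)|w_n*\eta_\delta|$ and $\int\tilde\rho(t)|w_n|$ are both at most $\int\rho^*w_n^*$, which tends to zero by (4.4). It follows that $\rho^\delta v^\delta\rightharpoonup\tilde\rho v$ weakly in $L^1$.

Since $f^\delta\to f$ uniformly, both $\tilde\rho$ and $f\tilde\rho$ are solutions, and $\tilde\rho$ has datum $\rho$. If $\tilde\rho=\rho$ on some interval $(0,T)$, then $f\rho$ would be steady, which is false. $\square$

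## 5. Proofs of the main theorems

**Proof of Theorem 2(a).** Under (H), bounded functions are tame, so Corollary 12 applies. By Fubini's theorem,
$$\int_e^\infty\Big(\lambda\int_{\{|v|>\lambda\}}|v|\,dx\Big)\frac{d\lambda}{\lambda\log\lambda}\le C\int\frac{|v|^2}{\log(e+|v|)}\,dx .$$
Since $\int_e^\infty d\lambda/(\lambda\log\lambda)=\infty$, finiteness of the right side implies (H).

For the counterexample, take $a_k=2^{k/2}$ and $r_k=1$ in Theorem 13. Then $v\in L^{2,\infty}$ and $\rho\in L^\infty$, and Proposition 16 applies. $\square$

**Proof of Theorem 2(b).** Let $\theta\le1/(2q)$. Since $p>2$, we have $v\in L^2\cap L^{p/2}$. So (H) holds, and $Rv\in L^1$ for every $R\in L^q$.

The standard estimate $(Mv)^*(m)\le\frac Cm\int_0^mv^*$ gives $|U_{\lambda_k}|\le2^{-k}$ for $\lambda_k=C2^{k/p}k^\theta$ and $k\ge1$. Let $R\in L^q$, and let $e_l$ be the $L^q$ norm of $R^*$ on $(2^{-l-1},2^{-l})$. Then $(e_l)\in\ell^q$. By the Hardy–Littlewood and Hölder inequalities, and since $1-1/q=2/p$,
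$$\lambda_k\int_{U_{\lambda_k}}|Rv|\le C2^{k/p}k^\theta\sum_{l\ge k}2^{l/p}\,l^\theta\,2^{-2l/p}e_l\le Ck^{2\theta}d_k,$$
where
$$d_k=\sum_{j\ge0}2^{-j/p}(1+j)^\theta e_{k+j}.$$
By Young's inequality $(d_k)\in\ell^q$, whereas $(k^{-2\theta})\notin\ell^q$. Hence $\liminf k^{2\theta}d_k=0$, so $R$ is tame. Corollary 12 applies.

Now let $\theta>1/(2q)$. Take
$$a_k=2^{k/p}(1+k/n)^\theta,\qquad r_k=2^{k/q}(1+k/n)^{-2\theta},$$
with $n$ so large that $(r_k)$ is nondecreasing. Then (4.1) holds. Theorem 13(b) gives $v^*(2^{-k-1})\le Ca_k$, which is the required bound. It also gives
$$\int\rho^q\le\sum_kr_k^q2^{-k}=\sum_k(1+k/n)^{-2\theta q}<\infty .$$
Proposition 16 applies. $\square$

**Proof of Theorem 2(c).** For an infinite set $K=\{k_1<k_2<\cdots\}$, put $a_0=1$, with $a_{k+1}=\sqrt2\,a_k$ if $k\in K$ and $a_{k+1}=a_k$ otherwise. Put $r_k=2^k/a_k^2$. Both sequences are nondecreasing, (4.1) holds, and $\int\rho\le\sum_{k\in K}a_k^{-2}<\infty$. By Theorem 13(b),
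$$\int\Phi(|v|)\,dx\le2\Phi(C)+\sum_j2^{-k_j}\,\Phi(C2^{j/2}).$$
The constant $C$ is absolute, so this is finite if $k_j$ grows fast enough. Proposition 16 applies. $\square$

**Proof of Theorem 1.** For $q=\infty$, use Theorem 2(a).

For $1<q<\infty$, let $p_0=2q/(q-1)$. A field in $L^p$ with $p\ge p_0$ satisfies the bound of Theorem 2(b) with exponent $p_0$ and $\theta=0$. The bad fields of Theorem 2(b) belong to $L^p$ for every $p<p_0$.

For $q=1$ and $p<\infty$, use Theorem 2(c). For $q=1$ and $p=\infty$, the set $U_\lambda$ is empty for large $\lambda$, so Corollary 12 applies. $\square$

**Proof of Theorem 3.** For $v\in L^2$ we have $\mathsf A^*u=-\operatorname{div}(uv)$, with domain $\{u\in L^2:\operatorname{div}(uv)\in L^2\}$. The operator $\mathsf A$ is essentially skew-adjoint if and only if $\mathsf A^*$ has no nonzero real eigenvalue.

Suppose that $v$ satisfies the stated bound and (WS), and let $\mathsf A^*u=\lambda u$ with real $\lambda\ne0$. By the proof of Theorem 2(b), $u$ is tame. Proposition 9 gives $(u\circ\gamma)'=-\lambda\,u\circ\gamma$ on almost every orbit. Periodicity forces $u\circ\gamma=0$. Hence $uv=0$, and so $\lambda u=-\operatorname{div}(uv)=0$. Thus $\mathsf A$ is essentially skew-adjoint.

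Next, suppose that there is a nonzero solution $w$ on $(0,\infty)$ with zero datum and $\|w(t)\|_{L^2}\le C(1+t)$. For $\lambda>0$, the function
$$u_\lambda=\int_0^\infty e^{-\lambda t}w(t)\,dt$$
satisfies $\mathsf A^*u_\lambda=\lambda u_\lambda$. By injectivity of the Laplace transform, $u_\lambda\ne0$ for some $\lambda$. So $\mathsf A$ is not essentially skew-adjoint.

If (WS) fails, Proposition 11 provides such a $w$, which completes the equivalence. For the $2$-bad field of Theorem 2(b), which lies in $L^p$ for all $p<4$, take $w=\tilde\rho-\rho$ from Proposition 16. $\square$

**Proof of Theorem 4.** Since $BV(\mathbb R^2)\subset L^2$, condition (H) holds. Ambrosio [Am] proved that bounded solutions are unique for divergence-free $BV$ fields. Hence Proposition 11 implies (WS). Now apply the $BV$ case of Theorem 10. $\square$
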